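\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gras}{\mathrm{Gras}}
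\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathop{\mathrm{im}}}
\newcommand{\inv}{^{-1}}
\newcommand{\setof}[2]{\{ #1 \mid #2\}}

\begin{document}

\title[Simply connected associative geometries]{Simply connected associative
geometries: Natural subspaces, functoriality and modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon proved that every associative pair is the tangent object of
an associative geometry, and conjectured that this can be refined to an
equivalence of categories. We show that their geometries of right ideals are not
functorial, whichever algebra imbedding is used. We then construct geometries
that are, and prove that the tangent functor is an equivalence from
\emph{simply connected linear geometries} to associative pairs, and likewise for
unital algebras. For arbitrary associative geometries we prove that the axioms
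force the lattice to be modular and that, in the presence of a transversal
triple, the connected component is a functor of the tangent algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Does a homomorphism of associative algebras come from a homomorphism of
geometries? Bertram and Kinyon \cite{BK1} introduced objects that are meant to
be to associative algebras and pairs what Lie groups are to Lie algebras. An
\emph{associative geometry} is a complete lattice $\cX$ with a quintary product
$\Gamma$ and dilation maps $\Pi_r$, modelled on the Grassmannian of a module.
Their correspondence theorem has two halves: a geometry with base point has a
tangent pair $T\cX$ \cite[\S3.3]{BK1}, and every associative pair arises in this
way \cite[\S3.4]{BK1}. This is an analog of Lie's third theorem. An analog of
the second theorem is missing, since their construction depends on a choice and
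does not apply to homomorphisms. At the end of \cite[\S3.4]{BK1} they conjecture
that the geometry generated by the connected component is functorial in the
pair, and that associative pairs are equivalent to a suitable category of
``connected and simply connected'' geometries.

We settle this conjecture. It is false for the Grassmannians used in \cite{BK1},
and it is true for a different Grassmannian.

\subsection{An obstruction}

The product $\Gamma$ is everywhere defined and encodes the lattice operations,
so a homomorphism of geometries has to respect kernels and images. Homomorphisms
of algebras do not. Let $\bA=\bK[t]$, and let $o^+$ be the first factor of
$\bA\oplus\bA$. The graph of multiplication by $t$ meets $o^+$ in $0$. Under the
substitution $t\mapsto0$ this graph would have to go to $o^+$ itself, which is
absurd. Passing to the subgeometry generated by the connected component does not
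help, and neither does another choice of algebra imbedding
(Proposition \ref{ideals}).

\subsection{Natural subspaces}

The kernel of $t$ vanishes on one module but not on all of them. We therefore
use all modules at once. A \emph{natural subspace} picks a subspace in every
finitely presented representation of the pair $\bA$, compatibly with
homomorphisms. Natural subspaces form an ordinary Grassmannian, whose tangent
pair is $\bA$ (Theorem \ref{natural}). Its connected components through the base
point generate a geometry $\cG(\bA)$ and, if infinite sums are allowed, a
complete geometry $\hat\cG(\bA)$.

\subsection{The equivalence of categories}

Call a geometry \emph{linear} if it imbeds into a Grassmannian. We prove that,
for linear $\cX$, every homomorphism $\bA\to T\cX$ is the tangent map of exactly
one homomorphism $\cG(\bA)\to\cX$ (Theorem \ref{integration}). The geometries
$\cG(\bA)$ are characterized by being connected and having no proper coverings,
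and
\[
T:\{\text{simply connected linear geometries}\}\longrightarrow
\{\text{associative pairs}\}
\]
is an equivalence of categories (Theorem \ref{equivalence}). There is no
restriction on the pair or on the base ring. The same holds for unital algebras
and geometries with a transversal triple. It also holds for complete geometries,
with $\hat\cG$ in place of $\cG$, provided that homomorphisms are required to
preserve infinite joins. Neither this proviso nor linearity can be omitted from
Theorem \ref{integration} (Propositions \ref{continuity} and \ref{opposite}).

\subsection{Arbitrary geometries}

It is then natural to ask what the axioms alone imply. We show that the lattice
of every associative geometry is modular, that $\Gamma$ is monotone, and that
every structural map is essentially an isomorphism between two intervals
(Theorem \ref{modular}). From this we deduce, with no linearity assumption, that
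the connected component of a geometry with a transversal triple is the connected
projective line over its tangent algebra (Theorem \ref{component}). In
particular it is functorial. We do not know the corresponding statement for
non-linear geometries without a transversal triple; see Chapter 5.

\subsection{Related work}

The model for the conjecture is Bertram's correspondence between Jordan pairs
and generalized projective geometries \cite{Be02}. There, as in \cite{Be13} and
in the restricted theory of \cite{BK2}, the structure maps are defined only
under transversality conditions, so the obstruction above does not arise. The
everywhere defined product was generalized to power sets in \cite{Be14} and
computed in the arithmetic case in \cite{Be20}. As far as we know, the
conjecture has remained open.

Natural subspaces are not new. They are the subfunctors of the forgetful
functor, and the finitely generated ones are the positive primitive formulas of
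the model theory of modules. The idea behind Chapter 2 is the universal property
of the free abelian category of Freyd \cite{Fr66} and Adelman \cite{Ad73}; see
Prest \cite{Pr18}. Abstract algebras of linear relations were studied by
Hutchinson \cite{Hu86}. The functoriality of the projective line over a ring,
and the description of its components by the elementary group, can be found in
work of Blunck and Havlicek \cite{BH00,BH01}. Lemma \ref{orbit} adapts their
argument.

\begin{notation}
We fix a commutative unital ring $\bK\neq0$. All pairs, algebras and modules are
over $\bK$. We write $(xyz)_{ab}$ for $\Gamma(x,a,y,b,z)$, inserting commas when
this helps and omitting the indices when they do not change.
\end{notation}

\section{Geometries and their connected components}

\subsection{Axiomatics}

In a lattice with $0$ and $1$ we write $x\top a$ if $x$ and $a$ are
complements. We put $C_a:=\setof{x}{x\top a}$ and $C_{ab}:=C_a\cap C_b$.

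\begin{definition}
A \emph{geometry} is a bounded lattice $\cX$ with maps $\Gamma:\cX^5\to\cX$ and
$\Pi_r:\cX^3\to\cX$ ($r\in\bK$) satisfying the following axioms.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item For fixed $a,b$: $((xyz)uv)=(x(uzy)v)=(xy(zuv))$.
\item $(xyz)_{ab}=(zyx)_{ba}=(ayb)_{xz}$.
\item For fixed $a,b,x,y$, the three pairs of maps sending $u$ to
\[
(xyu)\text{ and }(yxu),\qquad (xuy)\text{ and }(yux),\qquad
(uxy)\text{ and }(uyx)
\]
are structural. Here a pair $(g,h)$ is \emph{structural} if
\[
g\bigl((xyz)_{hu,hv}\bigr)=(gx,gy,gz)_{uv},\qquad
g\,\Pi_r(x,hu,z)=\Pi_r(gx,u,gz)
\]
identically, and the same holds with $g$ and $h$ exchanged.
\item $(ayb)_{ab}=a\lor b$ and $(bya)_{ab}=a\land b$. Moreover
$(xxz)_{ab}=z$ if $x\in C_{ab}$; $(xyb)_{ab}=b$ if $x\top a$, $y\top b$; and
$(xya)_{ab}=a$ if $y\top a$, $x\top b$.
\item Each $C_a$ is an affine space, with $x-y+z=(xyz)_{aa}$ and
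$(1-r)x+rz=\Pi_r(x,a,z)$.
\item $(C_a,C_b,C_a)_{ab}\subset C_a$ and $(C_b,C_a,C_b)_{ab}\subset C_b$.
\end{enumerate}
\end{definition}

The associative geometries of \cite[\S3.1]{BK1} are exactly the \emph{complete}
geometries, that is, those whose lattice is complete.

From now on each geometry carries a \emph{base point} $o^+\top o^-$.
\emph{Homomorphisms} preserve $\Gamma$, the $\Pi_r$ and the base point, hence
also $\lor,\land,0,1$ and $\top$. A \emph{subgeometry} is a subset containing
$o^\pm$ and stable under $\Gamma$ and the $\Pi_r$; it inherits the axioms. We use
the following results of \cite[\S\S3.2--3.3]{BK1}, whose proofs do not need
completeness. The set $C_{ab}$ is a torsor under $(xyz)_{ab}$. The modules
$\bA^\pm:=C_{o^\mp}$, with origins $o^\pm$ and products
$\langle xyz\rangle^\pm:=(xyz)_{o^-o^+}$, form an associative pair $T\cX$, and
$T$ is a functor.

In the \emph{unital case} we fix in addition an element $e\in C_{o^+o^-}$, to be
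preserved by homomorphisms. Then $T\cX$ denotes the algebra $\bA=\bA^+$ with
product $xz:=\langle xez\rangle^+$ and unit $e$. The map
$u\mapsto u^*:=(eue)_{o^-o^+}$ is an involutive automorphism of $(\Gamma,\Pi)$
exchanging $o^+$ and $o^-$ (see \S\ref{sub:component}), so that
$\bA^-=\setof{x^*}{x\in\bA}$.

\subsection{Linear geometries}

The submodules of a $\bK$-module $W=W^+\oplus W^-$ form a complete geometry
$\Gras(W)$ with base point $(W^+,W^-)$, by \cite[Chapter 2]{BK1}. Its operations
are
\begin{equation}\label{eqn:gamma}
\begin{aligned}
(xyz)_{ab}&=\setof{\xi-\eta+\zeta}
{\xi\in x,\ \eta\in y,\ \zeta\in z,\ \eta-\xi\in a,\ \eta-\zeta\in b},\\
\Pi_r(x,a,z)&=\setof{(1-r)\xi+r\zeta}{\xi\in x,\ \zeta\in z,\ \zeta-\xi\in a}.
\end{aligned}
\end{equation}
They commute with direct sums and with directed unions. Identifying maps with
their graphs, we have
\[
T\Gras(W)=\bigl(\Hom(W^+,W^-),\Hom(W^-,W^+)\bigr),
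\]
with $\langle xyz\rangle^+=xyz$ and $\langle xyz\rangle^-=zyx$. In the unital
case $W=V\oplus V$, $e$ is the diagonal, and $T\Gras(W)=\End(V)$. If $W^\pm$ are
right modules over an algebra $\bB$, then the $\bB$-submodules of $W$ form a
subgeometry $\Gras_\bB(W)$.

\begin{definition}
A geometry is \emph{linear} if it is isomorphic to a subgeometry of some
$\Gras(W)$. It is \emph{complete linear} if this subgeometry can be chosen
stable under arbitrary sums. A homomorphism of complete geometries is
\emph{continuous} if it preserves arbitrary joins.
\end{definition}

We treat two settings in parallel. In the \emph{finitary setting} we use linear
geometries and all homomorphisms. In the \emph{complete setting} we use complete
linear geometries and continuous homomorphisms, and ``generated'' includes
closure under arbitrary joins.

\subsection{Connected components}

As in \cite[\S1.1]{BK1}, the \emph{connected components} of $\cX$ are the classes
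of the equivalence relation generated by the condition $C_{xy}\neq\emptyset$.
Let $\cX^\pm$ be the component of $o^\pm$. For $x\in\bA^\pm$ define the
\emph{translation}
\[
\tau^\pm_x(u):=(x,o^\pm,u)_{o^\mp o^\mp}.
\]
By (A1) and (A4) we have $\tau^\pm_x\tau^\pm_z=\tau^\pm_{x+z}$,
$\tau^\pm_0=\id$, $\tau^\pm_x(o^\pm)=x$ and $\tau^\pm_x(o^\mp)=o^\mp$. The pair
$(\tau^\pm_x,\tau^\pm_{-x})$ is structural by (A3), so translations are
automorphisms of $(\Gamma,\Pi)$. Let $E$ be the group they generate. In
$\Gras(W)$, the translation $\tau^\pm_x$ is induced by the operator $1+x$, where
$x$ is extended by zero on $W^\mp$.

\begin{lemma}\label{orbit}
In any geometry, $\cX^\pm=Eo^\pm$, and every transversal pair $(c,d)$ with
$c\in\cX^+$ lies in the $E$-orbit of $(o^+,o^-)$. The sets $\cX^+\cup\cX^-$ and
$\bA^+\cup\bA^-$ generate the same subgeometry.
\end{lemma}

\begin{proof}
Each translation sends $o^\pm$ into $\bA^\pm\subset\cX^\pm$, so it preserves
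$\cX^\pm$. Thus $Eo^\pm\subset\cX^\pm$. If $c=go^+$ with $g\in E$ and $d\top c$,
then $y:=g\inv d\in\bA^-$ and $(c,d)=g\tau_y^-(o^+,o^-)$. By this and the
symmetric statement, complements of elements of $Eo^\pm$ lie in $Eo^\mp$. Hence
$\cX^\pm\subset Eo^\pm$. Finally, a subgeometry containing $\bA^+\cup\bA^-$ is
stable under $E$.
\end{proof}

\begin{definition}
In either setting, a linear geometry is \emph{connected} if it is generated by
$\cX^+\cup\cX^-$. A \emph{covering} is a homomorphism $f$ between connected
linear geometries such that $Tf$ is bijective. A connected linear geometry $\cX$
is \emph{simply connected} if every covering $\cY\to\cX$ is an isomorphism.
\end{definition}

\section{The Grassmannian of natural subspaces}

\subsection{Representations}

A \emph{representation} of an associative pair $\bA=(\bA^+,\bA^-)$ is a module
$W=W^+\oplus W^-$ together with a homomorphism $\bA\to T\Gras(W)$.
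Representations are the left modules over a unital algebra $R$. This algebra is
generated by the $\bK$-modules $\bA^\pm$ and two idempotents $\eps^\pm$, subject
to $\eps^++\eps^-=1$, to $x=\eps^\mp x\eps^\pm$ for $x\in\bA^\pm$, and to
\[
xyz=\langle xyz\rangle^+,\qquad yxw=\langle wxy\rangle^-
\qquad(x,z\in\bA^+,\ y,w\in\bA^-).
\]
We have
\begin{equation}\label{eqn:corner}
\eps^\mp R\,\eps^\pm=\bA^\pm .
\end{equation}
Indeed, the left side is spanned by alternating products of odd length, so the
natural map from $\bA^\pm$ is onto. It is injective because every pair has an
\emph{algebra imbedding}, that is, it is the pair of off-diagonal Peirce spaces
of some unital algebra (\cite[Notes to Chapter II]{Lo75},
\cite[Appendix B]{BK1}).

In the unital case, a representation of the algebra $\bA$ is $W=V\oplus V$ for a
left $\bA$-module $V$. We then take $R=M(2,2;\bA)$ with its two diagonal
idempotents, and \eqref{eqn:corner} holds with $\bA^\pm=\bA$.

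\subsection{Natural subspaces}

Let $\cM$ be a set of representatives of the finitely presented left
$R$-modules.

\begin{definition}
A \emph{natural subspace} is a family $x=(x(M))_{M\in\cM}$ of $\bK$-submodules
$x(M)\subset M$ such that $f(x(M))\subset x(M')$ for every $R$-linear map
$f:M\to M'$. We denote the set of natural subspaces by $\cN(\bA)$.
\end{definition}

Put $W_\bA:=\bigoplus_{M\in\cM}M$ and $\bB:=\End_R(W_\bA)^{\mathrm{op}}$. The
right $\bB$-submodules of $W_\bA$ are exactly the sums $\bigoplus_Mx(M)$ with $x$
natural. Thus
\[
\cN(\bA)=\Gras_\bB(W_\bA)
\]
is a complete linear geometry, whose operations are computed separately in each
$M$. Its base point is given by $o^\pm(M)=\eps^\pm M$. Each $a\in\bA^\pm$ defines
the natural subspace $\setof{w+aw}{w\in\eps^\pm M}$, its \emph{graph}.

For an arbitrary left $R$-module $W$ and $x\in\cN(\bA)$, let
\[
x(W):=\setof{f(\xi)}{M\in\cM,\ f\in\Hom_R(M,W),\ \xi\in x(M)} .
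\]
This is a $\bK$-submodule, because direct sums of two finitely presented modules
are finitely presented. It agrees with the given one if $W\in\cM$, and it is
compatible with all $R$-linear maps.

\begin{theorem}\label{natural}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item Taking graphs is an isomorphism $\bA\to T\cN(\bA)$.
\item For every representation $W$, the map
\[
\ev_W:\cN(\bA)\to\Gras(W),\qquad x\mapsto x(W),
\]
is a continuous homomorphism. Its tangent map is the given homomorphism
$\bA\to T\Gras(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Taking graphs respects the products, by the relations of $R$. A complement
of $o^-$ is the graph of a family of linear maps $t_M:\eps^+M\to\eps^-M$
commuting with all $R$-linear maps. The module $R\eps^+$ is finitely presented,
and we may assume that it belongs to $\cM$. Let
$a:=t_{R\eps^+}(\eps^+)\in\eps^-R\eps^+=\bA^+$. Given $w\in\eps^+M$, the map
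$R\eps^+\to M$, $r\mapsto rw$, sends $\eps^+$ to $w$, so $t_M(w)=aw$. The element
$a$ is unique since $a=a\eps^+$. The argument for $\bA^-$ is the same.

(ii) Every element of $\eps^\pm W$ is the image of $\eps^\pm$ under a map
$R\eps^\pm\to W$. Hence $\ev_W$ sends the graph of $a\in\bA^\pm$ to the graph of
$a$ on $W$, and in particular $o^\pm$ to $W^\pm$. It clearly preserves sums.

Let $c=(xyz)_{ab}$ in $\cN(\bA)$, and let $c'\subset W$ be the corresponding
product of $x(W),\ldots,z(W)$. Linear maps preserve the conditions in
\eqref{eqn:gamma}, so $c(W)\subset c'$. Conversely, let $\xi-\eta+\zeta\in c'$,
where $\xi,\eta,\zeta,\eta-\xi,\eta-\zeta$ lie in $x(W),y(W),z(W),a(W),b(W)$,
respectively. Taking a direct sum of five modules, we find a single map
$f:M\to W$, with $M\in\cM$, and preimages $\xi_0,\eta_0,\zeta_0,\alpha_0,\beta_0$
of these elements in $x(M),y(M),z(M),a(M),b(M)$. The module
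\[
M':=M\big/\bigl(R(\eta_0-\xi_0-\alpha_0)+R(\eta_0-\zeta_0-\beta_0)\bigr)
\]
is finitely presented, and $f$ factors through it. The class of
$\xi_0-\eta_0+\zeta_0$ lies in $c(M')$ by \eqref{eqn:gamma}. Thus
$\xi-\eta+\zeta\in c(W)$. For $\Pi_r$ one argues in the same way, with preimages
$\xi_0,\zeta_0,\alpha_0$ and the single relation $\zeta_0-\xi_0-\alpha_0$.
\end{proof}

\begin{definition}
Let $\cG(\bA)$ be the subgeometry of $\cN(\bA)$ generated by the connected
components of $o^+$ and $o^-$. Let $\hat\cG(\bA)$ be the set of arbitrary sums of
elements of $\cG(\bA)$.
\end{definition}

Every element of $\hat\cG(\bA)$ is a directed union of elements of $\cG(\bA)$.
Since the operations commute with directed unions, $\hat\cG(\bA)$ is a
subgeometry. It is complete linear, and in particular it is an associative
geometry in the sense of \cite{BK1}. By Theorem \ref{natural} and Lemma
\ref{orbit}, both $\cG(\bA)$ and $\hat\cG(\bA)$ have tangent object $\bA$, and
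both are generated by $\bA^+\cup\bA^-$ in their respective settings. Thus both
are connected.

\section{From associative pairs to geometries}

\subsection{Integration of homomorphisms}

The results of this section and the next hold for associative pairs and, in the
unital case, for unital algebras.

\begin{theorem}\label{integration}
Let $\cX$ be a linear geometry and $\phi:\bA\to T\cX$ a homomorphism.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item There is a unique homomorphism $\cG(\bA)\to\cX$ with tangent map $\phi$.
\item If $\cX$ is complete linear, there is a unique continuous homomorphism
$\hat\cG(\bA)\to\cX$ with tangent map $\phi$.
\end{enumerate}
Consequently $\cG$ and $\hat\cG$ are functors. Each is left adjoint to $T$ in its
setting, and $T\cG\cong\id\cong T\hat\cG$.
\end{theorem}

\begin{proof}
Realize $\cX$ inside $\Gras(W)$, stable under sums in case (ii). Then $\phi$
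makes $W$ a representation of $\bA$. By Theorem \ref{natural}, $\ev_W\inv(\cX)$
is a subgeometry of $\cN(\bA)$ containing $\bA^+\cup\bA^-$, and in case (ii) it
is stable under sums. So it contains $\cG(\bA)$, respectively $\hat\cG(\bA)$, and
the restriction of $\ev_W$ is the required map. Two homomorphisms with the same
tangent map agree on the generating set $\bA^+\cup\bA^-$, which gives uniqueness.
The last statement follows by taking for $\cX$ the geometry attached to a second
pair.
\end{proof}

\subsection{The equivalence}

For a linear geometry $\cX$, let $\pi:\cG(T\cX)\to\cX$ be the homomorphism whose
tangent map is the identity. In the complete setting, read $\hat\cG$ for $\cG$
throughout this section.

\begin{theorem}\label{equivalence}
In either setting, the following properties of a connected linear geometry $\cX$
are equivalent:
\begin{enumerate}[label=\emph{(}\arabic*\emph{)},leftmargin=*]
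\item $\cX$ is simply connected;
\item $\pi:\cG(T\cX)\to\cX$ is an isomorphism;
\item for every linear geometry $\cY$ of the setting, each homomorphism
$T\cX\to T\cY$ is the tangent map of a homomorphism $\cX\to\cY$.
\end{enumerate}
The functor $T$ is an equivalence from the category of simply connected linear
geometries to the category of associative pairs (in the unital case, of unital
associative algebras), with quasi-inverse $\cG$.
\end{theorem}

\begin{proof}
A covering is surjective, since its image is a subgeometry containing a
generating set (Lemma \ref{orbit}) and, in the complete setting, is stable under
joins. The map $\pi$ is a covering, so (1) implies (2). By Theorem
\ref{integration}, (2) implies (3).

Assume (3), and let $f:\cY\to\cX$ be a covering. Choose $s:\cX\to\cY$ with
$Ts=(Tf)\inv$. Then $fs$ is the identity on a generating set, so $fs=\id$. Since
$s$ is a covering, it is also surjective. Hence $f$ is an isomorphism, which
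proves (1).

Each $\cG(\bA)$ satisfies (2), so $T$ is essentially surjective on simply
connected geometries. It is fully faithful on them by (2) and Theorem
\ref{integration}.
\end{proof}

Thus every connected linear geometry has the universal covering $\cG(T\cX)$. A
covering can only identify elements other than two points of the same component
$\cX^\pm$:

\begin{proposition}\label{bijective}
For every linear geometry $\cX$, the map $\pi$ restricts to bijections
$\cG(T\cX)^\pm\to\cX^\pm$.
\end{proposition}

\begin{proof}
Let $\cX\subset\Gras(W)$ and $\bA=T\cX$. Since $\pi$ intertwines the
translations, it is onto $\cX^+$ by Lemma \ref{orbit}. For injectivity, let
$g\in R$ be a product of elements $1+a$, $a\in\bA^\pm$, such that $gW^+=W^+$. We
must show that $g$ fixes $o^+$ in $\cN(\bA)$. The elements
$\eps^-g^{\pm1}\eps^+$ lie in $\bA^+$ by \eqref{eqn:corner} and act as zero on
$W$, so they are zero. Hence $g$ and $g\inv$ preserve $\eps^+M$ for every $M$.
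The case of $\cX^-$ is symmetric.
\end{proof}

\begin{example}
Let $\bA$ be a von Neumann regular unital algebra. Then $\hat\cG(\bA)$ is the
Grassmannian $\Gras_\bA(\bA\oplus\bA)$ used in \cite{BK1}. Indeed, every finitely
presented $\bA$-module is a direct summand of a free one, so evaluation at
$V=\bA$ is injective. It is onto because the right submodule generated by $(s,r)$
is the value of $(rse)_{o^-o^+}$, and every submodule is a sum of these.
\end{example}

\subsection{Necessity of the modifications}

We have departed from a literal reading of the conjecture by changing the
Grassmannian, by asking for continuity in the complete setting, and by assuming
linearity. We now justify each change.

\begin{proposition}\label{ideals}
Let $\hat\bA$ be any algebra imbedding of the pair $(\bK[t],\bK[t])$. Let $\cX$
be any subgeometry of the Grassmannian of right ideals of $\hat\bA$ that contains
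$\bA^+\cup\bA^-$. Then the homomorphism $(\bK[t],\bK[t])\to(\bK,\bK)$,
$t\mapsto0$, is not the tangent map of any homomorphism of geometries defined on
$\cX$.
\end{proposition}

\begin{proof}
Here $o^\pm=\eps^\pm\hat\bA$, and $\bA^\pm=\eps^\mp\hat\bA\eps^\pm$ acts by left
multiplication. Let $u\in\bA^+$ and $v\in\bA^-$ be the two copies of $1$, and
consider $t\in\bA^+$. Then $tvu=t$ and $uvu=u$. We claim that $tw=0$ if and only
if $uw=0$, for $w\in o^+$. One direction follows from $t=tvu$. Suppose $tw=0$,
and put $c:=uw\eps^+\in\bA^+$ and $d:=vuw\eps^-\in\bA^-$. Then $tvc=0$ and
$vtd=0$. These are the products of the polynomials $c$ and $d$ with $t$, so
$c=d=0$. Thus $uw=c+ud=0$.

The claim says that $t\land o^+=u\land o^+$ in $\cX$. A homomorphism as in the
statement would give $o^+=1'\land o^+$ in the target, where $1'$ is the element
$1\in\bK$ of its chart $C_{o^-}$. Then $o^+$ and $1'$ would be distinct
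comparable complements of $o^-$. This is impossible in a modular lattice, and all
geometries are modular by Theorem \ref{modular}.
\end{proof}

\begin{proposition}\label{continuity}
Let $\bF$ be a residue field of $\bK$, and let $\bA$ be the algebra of eventually
constant sequences in $\bK$. Let $\cX$ be a complete geometry, not necessarily
linear, with tangent pair $(\bA,\bA)$ or tangent algebra $\bA$. Assume that each
coordinate map $\bA\to\bF$ is the tangent map of a homomorphism
$f_j:\cX\to\Gras_\bF(\bF^2)$, $j\in\bN$. Then, for some extension field $\bF'$ of
$\bF$, there are two different homomorphisms $\cX\to\Gras_{\bF'}(\bF'^2)$ with
the same tangent map.
\end{proposition}

\begin{proof}
Let $\delta_n\in\bA^+$ be the $n$-th coordinate idempotent. Put
\[
k_n:=(\delta_n\lor o^+)\land o^-,\qquad d_n:=((1-\delta_n)\lor o^+)\land o^- .
\]
Then $(f_j(k_n),f_j(d_n))$ equals $(o^-,0)$ if $j=n$, and $(0,o^-)$ otherwise. By
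completeness we may form
\[
c:=\bigvee_{n\text{ even}}(k_n\land d_0\land\dots\land d_{n-1})\le o^- .
\]
If $j$ is even, the term with $n=j$ shows that $f_j(c)=o^-$. If $j$ is odd, then
$c\le k_0\lor\dots\lor k_{j-1}\lor d_j$, so $f_j(c)=0$.

Let $\bF'$ be the ultrapower of $\bF$ with respect to a non-principal ultrafilter
on $\bN$. For $i=0,1$, let $g_i(u)\subset\bF'^2$ be the ultraproduct of the
subspaces $f_{2n+i}(u)$, $n\in\bN$. The conditions \eqref{eqn:gamma} are of first
order, so $g_0$ and $g_1$ are homomorphisms. Both tangent maps send a sequence to
its eventual value, but $g_0(c)=o^-$ and $g_1(c)=0$.
\end{proof}

So no complete geometry with tangent object $\bA$ satisfies Theorem
\ref{integration} for arbitrary homomorphisms. Likewise, consider any functor
from unital algebras to complete geometries that is right inverse to $T$ and
sends each field $\bF$ to $\Gras_\bF(\bF^2)$. Such a functor is never full if all
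homomorphisms are admitted.

\begin{proposition}\label{opposite}
There is a complete geometry that receives no homomorphism from any linear
geometry.
\end{proposition}

\begin{proof}
For $W\neq0$, take the opposite geometry of $\Gras(W)$ \cite[\S3.1]{BK1}. It has
the product $(xyz)_{ba}$, the dual lattice, and the same dilation maps. By
\eqref{eqn:gamma}, linear geometries satisfy $\Pi_0(x,a,z)=x\land(a\lor z)$, and
hence $\Pi_0(1,0,0)=0$. A homomorphism to the opposite geometry sends $1$ to the
zero subspace and $0$ to $W$. It would therefore give $\Pi_0(0,W,W)=W$, whereas
$\Pi_0(0,W,W)=0$.
\end{proof}

\section{Arbitrary geometries}

In this chapter $\cX$ is any geometry, not assumed linear or complete.

\subsection{Structural maps and modularity}

For Grassmannians, part (iii) of the next theorem is
\cite[Theorem 2.4(1)]{BK1}. The proof below uses only (A1)--(A3) and the two
lattice formulas in (A4).

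\begin{theorem}\label{modular}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item The lattice $\cX$ is modular, and $\Gamma$ is monotone in all five
variables.
\item Let $(g,h)$ be a structural pair of maps $\cX\to\cX$. Then $g$ is monotone,
$ghg=g$, and $gh(u)=(u\lor g0)\land g1$. The map $g$ restricts to a lattice
isomorphism $[h0,h1]\to[g0,g1]$ with inverse $h$.
\item For all $x,a,b,z$ we have $(xxz)_{ab}=(z\lor(x\land a))\land(x\lor b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The axioms that we use, and the structural pairs, are unchanged if $(xyz)_{ab}$
is replaced by $(xyz)_{ba}$ and the lattice by its dual. This is what we mean by
``dually''. Note also that if $(g,h)$ and $(g',h')$ are structural, then so is
$(gg',h'h)$.

\smallskip
\emph{Step 1: constant values.}
The map $y\mapsto(cyc)_{cc}$ is constant with value $c$, and it forms a
structural pair with itself. Hence $(ccc)_{ab}=c$, and so $(acb)_{cc}=c$ by (A2).
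With indices $cc$, it follows that $(xyc)=(xy(ccc))=(x(ccy)c)=c$. By (A2) we
conclude that
\begin{equation}\label{eqn:zero}
(xyc)_{cc}=(xcy)_{cc}=(cxy)_{cc}=c,\qquad (aya)_{ab}=a,\qquad (byb)_{ab}=b .
\end{equation}

\smallskip
\emph{Step 2: projections.}
Let $(g,h)$ be structural and $u=gw$. By \eqref{eqn:zero},
\[
ghu=g\bigl((hu,w,w)_{hu,hu}\bigr)=(ghu,u,u)_{uu}=u .
\]
Thus $ghg=g$. Call $\theta$ a \emph{projection} if $\theta^2=\theta$ and
$(\theta,\theta)$ is structural. Then $gh$ is a projection with the same image as
$g$. For a projection $\theta$ and $x,y,z\in\im\theta$, we have
$(xyz)_{ab}=\theta((xyz)_{\theta a,\theta b})$. Therefore
\begin{equation}\label{eqn:replace}
(xyz)_{ab}=(xyz)_{\theta a,b}=(xyz)_{a,\theta b}\qquad(x,y,z\in\im\theta).
\end{equation}

\smallskip
\emph{Step 3: first bounds.}
Let $w=(byz)_{ab}$. Then $(byw)_{ab}=((byb)yz)_{ab}=w$, which by (A2) reads
$w=(bya)_{wb}$. Now compute with indices $wb$:
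\[
w\land b=(byw)=(by(bya))=((byb)ya)=(bya)=w .
\]
Together with its dual, this gives
\begin{equation}\label{eqn:bounds}
(byz)_{ab}\le b,\qquad (ayz)_{ab}\ge a .
\end{equation}

\smallskip
\emph{Step 4: a second bound.}
Fix $a,b,y$ and put $g(u)=(ayu)_{ab}$ and $h(u)=(yau)_{ab}$. The projection
$\theta=gh$ is given by $\theta u=(a(ayy)u)_{ab}$, so $\theta b=a\lor b=:j$. Its
image contains $a=g(a)$, $j=g(b)$ and $w:=g(z)$. With indices $ab$ and
$t:=(aby)$, we get
\[
(jaw)=((ayb)aw)=(atw)=((ata)yz)=w .
\]
By \eqref{eqn:replace} and \eqref{eqn:bounds}, $w=(jaw)_{aj}\le j$. Thus
$(ayz)_{ab}\le a\lor b$. Since $(ayz)_{ab}=(ayb)_{az}$, we also have
\begin{equation}\label{eqn:upper}
(ayz)_{ab}\le a\lor z .
\end{equation}

\smallskip
\emph{Step 5: images are intervals.}
Let $\theta$ be a projection, $u\in\cX$, $b=\theta u$ and $z\in\im\theta$. By
\eqref{eqn:replace}, $(bbz)_{ub}=(bbz)_{bb}=b$. With indices $ub$, and using
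\eqref{eqn:upper},
\[
u\lor b=(ubb)=(ub(bbz))=(u(bbb)z)=(ubz)\le u\lor z .
\]
So $\theta u\le u\lor z$, and dually $\theta u\ge u\land z$. Taking $u=0$ and
$u=1$ shows that $\im\theta\subset[\theta0,\theta1]$. Taking $z=\theta0$ and
$z=\theta1$ then gives
\begin{equation}\label{eqn:sandwich}
(u\land\theta1)\lor\theta0\ \le\ \theta u\ \le\ (u\lor\theta0)\land\theta1 .
\end{equation}
In particular $\im\theta=[\theta0,\theta1]$. By Step 2, the image of every
structural map is an interval.

\smallskip
\emph{Step 6: modularity.}
The structural map $z\mapsto(ccz)_{0c}$ fixes $0$ and $c$, and its values are
$\le c$ by \eqref{eqn:bounds}. Its image is therefore $[0,c]$. By
\eqref{eqn:sandwich}, the associated projection is $u\mapsto u\land c$. Dually,
$u\mapsto u\lor c$ is a projection. Hence
\[
g(u)=(u\lor a)\land b,\qquad h(u)=(u\land b)\lor a
\]
is a structural pair. The image of $g$ is an interval containing $a\land b$ and
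$b$. For $x\le b$, the element $z=x\lor(a\land b)$ lies in it, so
$z=ghz=(x\lor a)\land b$. This is the modular law.

\smallskip
\emph{Step 7: monotonicity.}
By modularity, both inequalities in \eqref{eqn:sandwich} are equalities, so
projections are monotone. Let $(g,h)$ be structural. For $a,b\in\im h$ we have
$a=hga$ and $b=hgb$, whence $g((xyz)_{ab})=(gx,gy,gz)_{ga,gb}$. So $g$ is a
lattice homomorphism on the interval $\im h$. It follows that $g=g\circ hg$ is
monotone, and $\im g=[g0,g1]$. This proves (ii). By (A3), $(xyz)_{ab}$ is
monotone in $x,y,z$, and by (A2) it is monotone in $a,b$. This proves (i).

\smallskip
\emph{Step 8: the diagonal.}
The map $\theta z=(xxz)_{ab}$ is a projection, because $(xxx)=x$. For $j=x\lor b$
we have $\theta z\le(jxz)_{aj}\le j$, and dually $\theta z\ge x\land a$. On the
other hand $\theta x=x$, while $\theta b=(bxx)_{ba}\ge b$ and
$\theta a=(axx)_{ba}\le a$ by \eqref{eqn:bounds}. Hence $\theta0=x\land a$ and
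$\theta1=x\lor b$, and (iii) follows from \eqref{eqn:sandwich}.
\end{proof}

\subsection{The connected component}\label{sub:component}

We now consider the unital case, and write $p=o^+$, $q=o^-$, $\bA=T\cX$. For all
$u,w\in\cX$ put
\[
uw:=(uew)_{qp},\qquad u^*:=(eue)_{qp}.
\]
Since $(eeu)=u=(uee)$, axiom (A1) shows that $\cX$ is a monoid with unit $e$, and
that
\[
u^{**}=u,\qquad (uw)^*=w^*u^*,\qquad (uwv)_{qp}=uw^*v .
\]
The product is monotone and extends that of $\bA$, whose zero is $p$. The pair
$(*,*)$ is structural, so $*$ is an automorphism of $(\Gamma,\Pi)$. We have
$p^*=(qpp)_{ee}=q$, and $*$ conjugates the translations $\tau^+$ into the
translations $\tau^-$.

Let $H$ be the free product of $(\bA,+)$ with a group of order two. It acts on
$\cX$ through the maps $\tau_x:=\tau^+_x$ and $*$. It also acts on the right
module $\bA\oplus\bA$ by
\[
\tau_x(s,r)=(s,r+xs),\qquad (s,r)^*=(r,s).
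\]
Since $p$ and $q$ have the common complement $e$, Lemma \ref{orbit} gives
$\cX^+=\cX^-=Hp$. Write $\mathbb{P}(\bA)$ for this component in the geometry
$\Gras_\bA(\bA\oplus\bA)$. It is the \emph{connected projective line} over $\bA$.

\begin{lemma}\label{vectors}
The map $\bA\oplus\bA\to\cX$, $(s,r)\mapsto[s,r]:=rs^*$, is $H$-equivariant. If
$\bA s+\bA r=\bA$, then $[s,r]=p$ if and only if $r=0$ and $s$ is invertible.
\end{lemma}

\begin{proof}
Clearly $[s,r]^*=[r,s]$. Since $s\top q$, Theorem \ref{modular}(iii) gives
\[
ss^*=(sse)_{qp}=e\land(s\lor p)\le e,\qquad
s^*s=(sse)_{pq}=e\lor(s\land p)\ge e .
\]
The maps $g(u)=us^*=(use)_{qp}$ and $h(u)=us=(ues)_{qp}$ form a structural pair.
By \eqref{eqn:bounds}, $gp\le p$ and $hq\ge q$. For $x\in\bA$, monotonicity yields
\begin{align*}
[s,xs+r]&=g\bigl((xs,p,r)_{qq}\bigr)\le g\bigl((xs,p,r)_{hq,hq}\bigr)\\
&=(xss^*,gp,rs^*)_{qq}\le(x,p,rs^*)_{qq}=\tau_x[s,r].
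\end{align*}
Replacing $(x,r)$ by $(-x,xs+r)$ and applying $\tau_x$ gives the reverse
inequality. This proves equivariance.

If $s$ is invertible in $\bA$, then $ss^*s=(sss)_{qp}=s$ implies $s^*=s\inv$.
Hence $[s,0]=ps\inv=p$. Conversely, let $[s,r]=p$. Then $r\le rs^*s=ps=p$.
Comparable complements of $q$ are equal by modularity, so $r=0$ in $\bA$. By
hypothesis there is now $t\in\bA$ with $ts=1$. The element $z=1-st$ satisfies
$zs=0$, so
\[
z=\tau_z(p)=\tau_z[s,0]=[s,zs]=[s,0]=p .
\]
Thus $st=1$ as well.
\end{proof}

\begin{theorem}\label{component}
Let $\cX$ be any geometry with a transversal triple and tangent algebra $\bA$.
There is a unique $H$-equivariant bijection $\mathbb{P}(\bA)\to\cX^+$ that
preserves $o^+$. It is the identity on $\bA$, it preserves transversality in both
directions, and it is an isomorphism on all affine spaces $C_a$ and all torsors
$C_{ab}$ with $a,b$ in the component.
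\end{theorem}

\begin{proof}
For $g\in H$ let $(s,r)=g(1,0)$. This is a column of an invertible matrix, so
$\bA s+\bA r=\bA$. By Lemma \ref{vectors}, $gp=[s,r]$, and $gp=p$ if and only if
$r=0$ and $s$ is invertible. This is also the condition for $g$ to fix the
submodule $\bA\oplus0$. The two orbits thus have the same stabilizer, which gives
the bijection.

The bijection sends $q=p^*$ to $q$ and $x=\tau_x(p)$ to $x$. So it identifies the
affine spaces $C_q=\bA$ on the two sides. Since $H$ acts transitively and by
automorphisms on both sides, the claims about transversality and about the spaces
$C_a$ follow.

Let $x,y,z\in C_{ab}$. By Lemma \ref{orbit} we may assume that $(y,b)=(p,q)$. Then
$x$, $z$, $a^*$ and $w:=(xpz)_{aq}$ all belong to $\bA$. As in
\cite[\S3.2]{BK1}, axioms (A1), (A2) and (A4) give
\[
x-w+z=(xwz)_{qq}=(q(apq)q)_{xz}=((qqp)aq)_{xz}=(paq)_{xz}=(zax)_{qp}.
\]
Therefore
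\begin{equation}\label{eqn:torsor}
(xpz)_{aq}=x+z-za^*x ,
\end{equation}
and this formula is the same in both geometries.
\end{proof}

\begin{corollary}
Let $\cX$ and $\cY$ be arbitrary geometries with transversal triples. Every
homomorphism of unital algebras $\phi:T\cX\to T\cY$ extends to a unique map
$\cX^+\to\cY^+$ that commutes with $*$ and intertwines $\tau_x$ with
$\tau_{\phi(x)}$. This map preserves transversality, the affine structures and
the torsor laws, and it depends functorially on $\phi$.
\end{corollary}

\begin{proof}
The homomorphism $\phi$ induces a homomorphism between the groups $H$. By the
description of the stabilizer of $p$ in the preceding proof, it maps stabilizer
into stabilizer. This gives the map and its uniqueness. By equivariance, the
remaining claims reduce to the chart $C_q$, where they follow from the linearity
of $\phi$ and from \eqref{eqn:torsor}.
\end{proof}

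\section{Further topics}

\subsubsection*{(1) Non-linear geometries}
The geometry in Proposition \ref{opposite} fails to be linear only because of its
dilation maps, which the axioms control weakly away from the charts. We do not
know whether $\Gamma$ alone always has a linear representation when $\cX$ is
generated by its components. Nor do we know whether the free geometry on a pair
$\bA$, taken among all geometries that are not required to be complete, has
tangent pair exactly $\bA$.

\subsubsection*{(2) Components without a transversal triple}
The components $\cX^\pm$ are determined by the tangent object if $\cX$ is linear
(Proposition \ref{bijective}) or has a transversal triple (Theorem
\ref{component}). The remaining case is open. The proof of Lemma \ref{vectors}
does not carry over, because elements of $\eps^+R\eps^+$ are then no longer
represented by points of the geometry.

\end{document}
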